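# A priority-free proof of Shafer's theorem on cohesive powers of ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cut each interval $[n,n+1]$ into $2^{\kappa(n)}$ equal parts, where $\kappa(n)$ counts the elements of the halting set below $n$. The division points form an effective copy of $\omega$ whose cohesive power over every $\Delta_2$ cohesive set has type $\omega+\eta$. Replacing the points by finite blocks gives a short, self-contained proof of Shafer's theorem on shuffles, for all $\Sigma_3$ sets of block sizes. A separate final section shows that $\Sigma_4$ is the exact limit, which answers a question of Gonzalez and Shafer.

## 1. Introduction

An infinite set $C\subseteq\mathbb N$ is *cohesive* if no c.e. set splits it into two infinite parts. The *cohesive power* $\prod_C L$ of a computable order $L$, introduced by Dimitrov [2], is an effective ultrapower of $L$. We write it $L^C$ and recall its definition in Section 2.

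Let $\omega,\zeta,\eta$ be the order types of $\mathbb N,\mathbb Z,\mathbb Q$, and put
$$\lambda=\omega+\zeta\eta+\omega^*.$$
For a nonempty countable set $Y$ of nonempty order types, the *shuffle* $\sigma(Y)$ is obtained from $\eta$ by replacing each point with a member of $Y$, each member being used densely. By back-and-forth, its type depends only on $Y$. We regard positive integers as finite order types.

**Theorem A.** *Let $X\subseteq\mathbb N\setminus\{0\}$.*

*(a) If $X$ is $\Sigma_3$, there is a computable copy $L$ of $\omega$ such that $L^C\cong\omega+\sigma(X\cup\{\lambda\})$ for every $\Delta_2$ cohesive set $C$.*

*(b) If $X$ is finite and nonempty, there is a computable copy $L$ of $\omega$ such that $L^C\cong\omega+\sigma(X)$ for every $\Delta_2$ cohesive set $C$.*

**Previous results.** Dimitrov, Harizanov, Morozov, Shafer, Soskova and Vatev [3, Theorem 6.10] proved this when $X$ is a Boolean combination of $\Sigma_2$ sets and $C$ is a single $\Pi_1$ cohesive set fixed in advance. For the same sets $X$, Shafer [8, Theorem 4.5] obtained one order that works for all $\Delta_2$ cohesive sets. Boolean combinations of $\Sigma_2$ sets are $\Sigma_3$, so Theorem A contains his theorem.

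Gonzalez and Shafer [5] quote that theorem in 2026 as the most general one known, and we know of no proof other than the original. It has three components:

- a priority construction of a coloured order, with guesses about $\Delta_2$ approximations, mind-change counters and staggered partitions [8, Theorem 4.1];
- a saturation theorem, proved by a second stage-by-stage construction [8, Theorem 2.6];
- the shuffle lemmas [3, Lemmas 6.5 and 6.9].

**What is new.** We define the order by a formula. There are no requirements, no approximations to $C$, and no saturation. The hypothesis that $C$ is $\Delta_2$ is used once, in a short diagonal argument showing that $\kappa(n)$ cannot be computed along $C$ when $n$ is nonstandard (Lemma 3). This one fact gives both the density of the power and the extension to $\Sigma_3$ sets.

Sections 2–5 contain the whole proof of Theorem A and use no result from [3] or [8]. Section 6, which is not needed for Theorem A, gives two further applications.

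**Borrowed ideas.** The plan of colouring densely and then replacing points by finite blocks comes from [3]. Lemma 1 is the usual computation of order types in nonstandard arithmetic. Lemma 2 is a delayed diagonalization in the spirit of Ladner [6]. Recovering an initial segment of a c.e. set from the number of its elements is the trick behind Barzdin's lemma [1].

## 2. Cohesive powers

Fix a $\Delta_2$ cohesive set $C$. None of the copies of $\omega$ that we define will depend on it. "A.e." means "for all but finitely many $x\in C$".

For a c.e. set $A$ of finitely coded objects, $A^C$ consists of the partial computable functions $a$ such that $a(x)$ is defined and in $A$ a.e. Two such functions are identified if they agree a.e. Thus $A^C$ is countable.

Computable operations act pointwise, and *a relation between elements of powers means that the relation holds a.e.* For example, $t\le\kappa(n)$ means that $t(x)\le\kappa(n(x))$ a.e. In particular, a computable ordering of $A$ induces an ordering of $A^C$. This is the cohesive power.

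It suffices to construct orders with c.e. domains. Indeed, if $A$ is infinite, pull its ordering back along a computable bijection $\mathbb N\to A$. The result is a computable order. The bijection has a partial computable inverse, so it induces an isomorphism of the powers.

We use two immediate consequences of cohesiveness.

**(C1)** A Boolean combination of c.e. relations, applied to elements of powers, either holds a.e. or fails a.e. For a c.e. relation this is cohesiveness, and the property is preserved by Boolean operations. Hence, among finitely many exhaustive cases of this form, one holds a.e.

**(C2)** Call an element *standard* if it is a.e. constant, and identify it with that constant. By (C1), an element whose values lie a.e. in a finite set is standard. So if $n\in\mathbb N^C$ is nonstandard, then $n(x)\to\infty$ along $C$.

For $n\in\mathbb N^C$, let $[n]=\{i\in\mathbb N^C:i<n\}$.

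**Lemma 1.** *The order $[n]$ has type $n$ if $n$ is standard, and type $\lambda$ otherwise.*

*Proof.* The first assertion follows from (C2). For nonstandard $n$, group together elements of $[n]$ whose distance is standard. The classes are convex. The class of $0$ has type $\omega$, the class of $n-1$ has type $\omega^*$, and every other class has type $\zeta$. If $i<i'$ lie in different classes, then $\lfloor(i+i')/2\rfloor$ lies in a class strictly between them. So the classes are ordered in type $1+\eta+1$. ∎

## 3. Counting the halting set

Let $K$ be the halting set, let $K{\upharpoonright}m$ be its characteristic string of length $m$, and put
$$\kappa(m)=|K\cap\{0,\dots,m-1\}|.$$
The relations $t\le\kappa(m)$ and $t<\kappa(m)$ are c.e., and $\kappa(m)\to\infty$.

**Lemma 2.** *If $D\subseteq\mathbb N$ is infinite and c.e. in $K$, there is a primitive recursive function $p$ on binary strings such that $\{p(K{\upharpoonright}m):m\in D\}=\mathbb N$.*

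*Proof.* Fix an oracle machine that enumerates $D$ from $K$. For a string $\tau$, run the machine for $|\tau|$ steps with oracle $\tau$, stopping if it queries beyond $\tau$. Let $D_\tau$ be the set of numbers below $|\tau|$ that it enumerates. The sets $D_{K\upharpoonright m}$ increase with $m$ and have union $D$. Define, by recursion on $|\tau|$,
$$p(\tau)=\text{the least number not in }\{p(\tau{\upharpoonright}i):i\in D_\tau\}.$$
This function is primitive recursive.

Suppose that $v$ is the least number not of the form $p(K{\upharpoonright}i)$ with $i\in D$. For all large $m$, the set $D_{K\upharpoonright m}$ contains witnesses $i$ for each of the values $0,\dots,v-1$, and none for $v$. So $p(K{\upharpoonright}m)=v$ for all large $m$, and hence for some $m\in D$. This is a contradiction. ∎

**Lemma 3.** *Let $n,t\in\mathbb N^C$ with $n$ nonstandard. Then $t\ne\kappa(n)$. Consequently, if $t\le\kappa(n)$, then $t+r\le\kappa(n)$ for every standard $r$.*

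*Proof.* Otherwise $t(x)=\kappa(n(x))$ a.e., by (C1). Define a partial computable function $\tau$ as follows. On input $x$, enumerate $K$ until $t(x)$ numbers below $n(x)$ have appeared, and output their characteristic string of length $n(x)$. Then $\tau(x)=K{\upharpoonright}n(x)$ a.e.

The set $D=\{n(x):x\in C\cap\operatorname{dom}n\}$ is infinite, and it is c.e. in $K$ because $C\le_T K$. Take $p$ from Lemma 2. Then $p(K{\upharpoonright}n(x))$ is even for infinitely many $x\in C$ and odd for infinitely many $x\in C$. So the c.e. set
$$\{x:\tau(x)\text{ is defined and }p(\tau(x))\text{ is even}\}$$
splits $C$, a contradiction. The last assertion follows by induction on $r$. ∎

## 4. An explicit copy of ω

The *level* $\ell(q)$ of a dyadic rational $q\ge0$ is the least $\ell\in\mathbb N$ with $2^\ell q\in\mathbb N$. Its *colour* $c(q)$ is the exponent of $2$ in $\ell(q)+1$. Let
$$R=\{q\ge0\text{ dyadic}:\ \ell(q)\le\kappa(\lfloor q\rfloor)\},$$
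with the usual order. Thus $R$ cuts $[n,n+1]$ into $2^{\kappa(n)}$ equal parts. It is c.e., contains $\mathbb N$, and has type $\omega$.

By (C2), an element $q\in R^C$ is standard exactly when $\lfloor q\rfloor$ is. The standard elements form an initial copy of $R$.

**Lemma 4.** *If $q<q'$ are nonstandard elements of $R^C$ and $d\in\mathbb N$, there is $u\in R^C$ with $q<u<q'$ and $c(u)=d$. The nonstandard part of $R^C$ has type $\eta$.*

*Proof.* Put $n=\lfloor q\rfloor$. Replacing $q'$ by $\min(q',n+1)$, assume that $q'\le n+1$. Since integers have level $0$,
$$t:=\max(\ell(q),\ell(q'))\le\kappa(n).$$
Compute pointwise the number $s$ with
$$t<s\le t+2^{d+1}\qquad\text{and}\qquad s+1\equiv2^d\pmod{2^{d+1}}.$$
By Lemma 3, $s\le\kappa(n)$.

Let $u=q+2^{-s}$. Both $q$ and $q'$ are multiples of $2^{-t}$, so $q<u<q'$ and $\ell(u)=s$. Hence $c(u)=d$. Also $\lfloor u\rfloor=n$, so $u\in R^C$.

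Thus the nonstandard part is dense. It is countable and contains the identity function. It has no endpoints because $\lfloor q\rfloor-1<q<\lfloor q\rfloor+1$. ∎

In particular, $R^C\cong\omega+\eta$.

## 5. Proof of Theorem A

Let $Y=X\cup\{\lambda\}$ in case (a), and $Y=X$ in case (b). We will replace each $q\in R$ by $h(c(q),\lfloor q\rfloor)$ points, for a suitable function $h:\mathbb N^2\to\mathbb N$. For $d,n\in\mathbb N^C$, write
$$I(d,n)=\{i\in\mathbb N^C:i<h(d,n)\}.$$
We need three properties.

- **(H1)** The relation $i<h(d,n)$ on $\mathbb N$ is c.e., and some $d$ satisfies $h(d,n)>0$ for all $n>0$.
- **(H2)** If $d,n\in\mathbb N^C$ and $n$ is nonstandard, then $I(d,n)$ is empty or has type in $Y$.
- **(H3)** For each $\alpha\in Y$ there is a standard $d$ such that $I(d,n)$ has type $\alpha$ for every nonstandard $n$.

**These properties suffice.** Order the set
$$L=\{(q,i)\in R\times\mathbb N:\ i<h(c(q),\lfloor q\rfloor)\}$$
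lexicographically. By (H1), $L$ is c.e. It is infinite by (H1), because each colour occurs in $R\cap[n,n+1)$ for all large $n$. Each element has finitely many predecessors. So $L$ has type $\omega$.

An element of $L^C$ is a pair $(q,i)$ with $q\in R^C$ and $i\in I(c(q),\lfloor q\rfloor)$. By (C1), these pairs are ordered lexicographically. That is,
$$L^C\cong\sum_{q\in R^C}I(c(q),\lfloor q\rfloor).$$
The standard $q$ contribute an initial copy of $L$. The nonstandard $q$ form a copy of $\eta$. Among them, every type in $Y$ occurs densely as a summand, by (H3) and Lemma 4. No other nonempty type occurs, by (H2). Discarding the empty summands leaves a dense subset of $\eta$ as index set, which again has type $\eta$. Therefore $L^C\cong\omega+\sigma(Y)$.

**The function $h$ in case (b).** Write $X=\{k_0,\dots,k_{r-1}\}$ and put $h(d,n)=k_{d\bmod r}$. For every $d\in\mathbb N^C$, the element $d\bmod r$ is standard. So (H1)–(H3) are immediate.

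**The function $h$ in case (a).** Choose a c.e. relation $P$ with
$$k\in X\iff\exists j\,\forall m\,P(k,j,m).$$
Replacing $P(k,j,m)$ by $\forall m'\le m\,P(k,j,m')$, assume that $P$ is downward closed in $m$. For standard $k,j$ and nonstandard $n$, (C2) then gives
$$P(k,j,n)\iff\forall m\in\mathbb N\ P(k,j,m).\tag{1}$$
Decode each $d$ as a triple $\langle k,j,t\rangle$ and put
$$h(d,n)=\begin{cases}k+n&\text{if }t<\kappa(j),\\ k&\text{if }t=\kappa(j)\text{ and }P(k,j,n),\\ 0&\text{otherwise.}\end{cases}$$

*(H1).* The relation $i<h(d,n)$ is equivalent to the c.e. condition
$$\bigl(t<\kappa(j)\ \wedge\ i<k+n\bigr)\ \vee\ \bigl(t\le\kappa(j)\ \wedge\ P(k,j,n)\ \wedge\ i<k\bigr).$$
Fix $j_0$ with $\kappa(j_0)>0$ and let $d_0=\langle0,j_0,0\rangle$. Then $h(d_0,n)=n$ for all $n$.

*(H2).* Let $k,j,t,n\in\mathbb N^C$ with $n$ nonstandard. By (C1), one of the three cases in the definition of $h$ holds a.e.

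- In the first case, $I(d,n)=[k+n]$ has type $\lambda$ by Lemma 1.
- In the second case, $I(d,n)=[k]$, and $j$ is standard by Lemma 3. If $k$ is nonstandard, the type is $\lambda$. If $k$ is standard, the type is $k$, and $k\in X$ by (1).
- In the third case, $I(d,n)$ is empty.

*(H3).* For $\lambda$, use $d_0$. For $k\in X$, choose $j$ with $\forall m\,P(k,j,m)$ and use $d=\langle k,j,\kappa(j)\rangle$.

This completes the proof of Theorem A. ∎

## 6. Two further applications

### 6.1. A $\Pi_1$ set without $\Delta_2$ p-cohesive subsets

An infinite set is *p-cohesive* if no primitive recursive set splits it. By a separate movable-marker construction, Shafer [8, Corollary 3.6] obtained an infinite $\Pi_1$ set with no $\Delta_2$ p-cohesive subset. This strengthened a consequence of work of Lerman, Shore and Soare [7].

Lemma 2 shows that the graph of the settling-time function of $K$ is such a set. Let $K_s$ be the usual primitive recursive stage-$s$ approximation to $K$, and put
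$$S=\{\langle m,s\rangle:\ \forall u\ (K_u{\upharpoonright}m=K_s{\upharpoonright}m\iff u\ge s)\}.$$
This set is $\Pi_1$ and contains exactly one pair for each $m$. If $E\subseteq S$ is infinite and $\Delta_2$, apply Lemma 2 to the set of first coordinates of $E$. The primitive recursive set $\{\langle m,s\rangle:p(K_s{\upharpoonright}m)\text{ is even}\}$ then splits $E$.

### 6.2. The exact complexity of $X$

**Theorem B.** *For $X\subseteq\mathbb N\setminus\{0\}$, the following are equivalent.*

*(i) $X$ is $\Sigma_4$.*

*(ii) Some computable copy $L$ of $\omega$ has $L^C\cong\omega+\sigma(X\cup\{\lambda\})$ for every $\Delta_2$ cohesive $C$.*

*(iii) Some computable copy $L$ of $\omega$ has $L^C\cong\omega+\sigma(X\cup\{\lambda\})$ for some $\Delta_2$ cohesive $C$.*

Gonzalez and Shafer [5, Question 1] ask whether Shafer's theorem holds for $\Pi_3$ sets. Theorem B shows that it does. As they note, $\omega+\sigma(X\cup\{\lambda\})$ has no computable copy when $X$ is not $\Sigma_3$. So a cohesive power of a computable copy of $\omega$ can fail to have a computable copy, which answers the first half of their Question 2.

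*Proof.* **(ii) ⇒ (iii).** There is a $\Pi_1$ cohesive set, by Friedberg [4].

**(iii) ⇒ (i).** For a c.e. set $W$, the statements "$C\setminus W$ is finite" and "$C\cap W$ is finite" are $\Sigma_3$ in an index of $W$. Exactly one holds, so $0''$ decides which.

Hence $0''$ decides which indices represent elements of $L^C$, and how those elements compare. It also decides whether some element lies between $a$ and $b$. Indeed, by searching for a witness, this is so exactly when the c.e. condition $\exists z\,(a(x)<_Lz<_Lb(x))$ holds a.e. Thus $0''$ decides immediate succession.

Now $k\in X$ exactly when $L^C$ has $k$ consecutive elements of which the first has no immediate predecessor and the last has no immediate successor. This is $\Sigma_2$ relative to $0''$, hence $\Sigma_4$.

**(i) ⇒ (ii).** Choose a c.e. relation $Q$, downward closed in its last variable, with
$$k\in X\iff\exists j\,\neg\exists e\,\forall m\,Q(k,j,e,m).$$
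We build a pattern containing the right blocks and then nest it inside itself to depth $\kappa(n)$.

*The pattern.* For $n\in\mathbb N$ we define a finite order $G_n$ whose elements, called *letters*, are either *points* or *slots*. Writing $[g]$ for $g$ consecutive points and $\square$ for a slot, let
$$G_n=\square+\sum_{(k,j,t)}\Bigl([g]+\sum_{(e,u)\in T}\bigl([n]+\square\bigr)+\square\Bigr)+\square.$$
Here:

- the outer sum runs lexicographically over $1\le k\le n$, $j\le n$ and $t\le\kappa(j)$;
- the *head* $[g]$ has $g=k+n$ if $t<\kappa(j)$, and $g=k$ if $t=\kappa(j)$;
- $T=\{(e,u):e\le n,\ u\le\kappa(e),\ Q(k,j,e,n)\}$, ordered by increasing $e$ and, for equal $e$, by *decreasing* $u$.

Name each letter by its address, that is, by the summands and indices leading to it. Then $a\in G_n$ is a c.e. relation. Comparing letters and telling points from slots are computable.

For $n\in\mathbb N^C$, let $G_n^C$ be the order of partial computable $a$ with $a(x)\in G_{n(x)}$ a.e., modulo a.e. equality. Addresses have finitely many shapes, so by (C1) this order is given by the same sum, with all indices ranging over $\mathbb N^C$.

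*Claim. For nonstandard $n$, the points of $G_n^C$ fall into convex sets, called runs, any two of which are separated by a slot. The types of the runs are exactly the members of $X\cup\{\lambda\}$.*

If $T$ has a least element, join the head to the first copy of $[n]$. This gives a run of the same type as $[g+n]$, namely $\lambda$. Let every remaining head and every remaining copy of $[n]$ be a run by itself.

Each run other than a lone head is immediately followed by a slot. A lone head is also separated from every later point by a slot, because its $T$ is empty or has no least element.

By Lemma 1, every run has type $\lambda$ except a lone head with $k$ standard and $t=\kappa(j)$, which has type $k$. In that case $j$ is standard, by Lemma 3. The type $\lambda$ does occur, for instance when $k=n$. To prove the Claim it therefore suffices to show, for standard $k$ and $j$, that
$$T\text{ has a least element}\iff\exists e\in\mathbb N\ \forall m\in\mathbb N\ Q(k,j,e,m).$$
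If $(e,u)$ is least in $T$, then $u=\kappa(e)$, since otherwise $(e,u+1)$ would precede it. So $e$ is standard by Lemma 3, and $Q(k,j,e,n)$ gives the right side, as in (1). Conversely, if $e$ is the least witness to the right side, then $(e,\kappa(e))$ is least in $T$. This proves the Claim.

*Nesting.* A *stem* is a sequence $w=(n,s_1,\dots,s_r)$ in which $0\le r\le\kappa(n)$ and the $s_i$ are slots of $G_n$. Let $L$ consist of the words $wa$, where $w$ is such a stem and $a$ is a point of $G_n$, ordered lexicographically. This set is c.e. It has finitely many words for each $n$, and at least one for each $n\ge1$, so it has type $\omega$.

An element of $L^C$ has the form $wa$, where $w$ lies in the power of the set of stems, $n\in\mathbb N^C$ is its first entry, and $a$ is a point of $G_n^C$. Those with $n$ standard form an initial copy of $\omega$. The others are partitioned into *pieces*
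$$wB=\{wa:a\in B\}\cong B,\qquad B\text{ a run of }G_n^C.$$
Each piece is convex. Indeed, a word between $wa$ and $wa'$, where $a\le a'$ lie in $B$, begins with $wb$ for some letter $b$ with $a\le b\le a'$. Then $b\in B$ is a point, so the word is $wb$. There is no first or last piece, since we may pass from $n$ to $n\pm1$.

It remains to find pieces of every type between two given pieces $wB<w'B'$. By Lemma 3, appending a slot to $w$ or $w'$ gives another stem. By the Claim, that stem carries pieces of every type in $X\cup\{\lambda\}$. So it suffices to find such an extension all of whose words lie between the two pieces. By (C1), one of the following cases holds.

- If $w=w'$, use $ws$, where $s$ is a slot between $B$ and $B'$.
- If $w$ is not a prefix of $w'$, the words beginning with $w$ form a convex set that contains $wB$ and misses $w'B'$. Use $ws$, where $s$ is the last letter of the pattern.
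- If $w'$ is not a prefix of $w$, symmetrically use $w's$, where $s$ is the first letter of the pattern.

Hence $L^C\cong\omega+\sigma(X\cup\{\lambda\})$. ∎
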